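# All-genus stabilization of Hurwitz–Frobenius manifolds and the dispersive Whitham hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basalaev, Dunin-Barkowski and Natanzon showed that the genus zero potentials of the $A_N$ Frobenius manifolds stabilize to the dispersionless KP hierarchy. This was later extended to Hurwitz spaces of rational covers. We prove a stabilization theorem for covers of any genus and potentials of all genera. The stable relations are generated by one explicit family of Fay equations, and they form a flat dispersive deformation of the universal Whitham hierarchy. Stabilization in the original evolutionary form holds in exactly three cases: rational, trigonometric and elliptic.

## 1. Introduction

Throughout, $g$ is the genus of a covering curve and $h$ is the genus of a potential.

**Known results.** Basalaev, Dunin-Barkowski and Natanzon [BDN] proved that $\partial_\alpha\partial_\beta F_{A_N}$, written in the variables $\partial_1\partial_\gamma F_{A_N}$, is independent of $N$ for large $N$. The resulting system
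$$\partial_\alpha\partial_\beta f=R_{\alpha\beta}(\partial_1\partial_\gamma f)$$
is the dispersionless KP hierarchy. They also treated types $B$ and $D$; see [Ba2] for later work on these types. They proposed deriving the dispersive hierarchies from the higher genus potentials.

The strongest extension of their type $A$ theorem known to me is due to Basalaev [Ba1]: the potentials of the Hurwitz spaces with $g=0$ stabilize to Krichever's genus zero Whitham hierarchy [Kr]. Ma [Ma] gave a geometric proof and an open extension. These results have $g=h=0$. In [BDN] and [Ba1], dispersion is introduced afterwards by deforming the operators $\partial_k$, following [NZ].

Dispersive Whitham hierarchies are known for $g=0$ [TT, SB], and Zhou [Zh] conjectured that they exist for every $g$. Topological recursion on a compact curve gives KP tau functions after completion by a theta series. This was conjectured by Borot and Eynard [BE] and proved in [ABDKS1, ABDKS2]; see [GJZ] for a multi-component formulation. It supplies equations satisfied by the potentials. It does not show that these equations generate all stable relations, or that they can be solved in terms of free Cauchy data.

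**New results.**

1. Theorem A proves stabilization for all $g$ and $h$, with any number of poles. It determines all stable relations and puts them in Cauchy form with free data.
2. Theorem B determines when the evolutionary form of [BDN] exists, and establishes it for all $h$ in those cases. One case has $g=1$ and gives an elliptic dispersive hierarchy.

The main new content is for $g\ge1$. For $A_N$, the all-genus statement also follows from the known Gelfand–Dickey description. Proposition 2 below is a version of the Borot–Eynard statement and is not claimed as new. Types $B$ and $D$ are not treated here.

## 2. Definitions and results

### Times

A *datum* consists of:

- a compact Riemann surface $C$ of genus $g$, cut along canonical cycles $\mathsf a_j,\mathsf b_j$;
- distinct points $P_1,\dots,P_m$, with $m\ge1$;
- local coordinates $\zeta_i$ centred at these points.

Let $E$ be the prime form, with $E(a,b)\sim a-b$, trivialized near $P_i$ by $\sqrt{d\zeta_i}$. Put $B=d_ad_b\log E$ and $C'=C\setminus\{P_i\}$. Let $\Gamma_r$ be the space of meromorphic $r$-differentials on $C$ that are holomorphic on $C'$.

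Let $V$ be the vector space with basis
$$e_{ik}\ (1\le i\le m,\ k\ge1),\qquad e_{i0}-e_{10}\ (i\ge2),\qquad \ell_1,\dots,\ell_g .$$
Identify $n\in\mathbb C^g$ with $\sum n_j\ell_j$. Identify a point $a$ near $P_i$ with the series $e_{i0}+\sum_{k\ge1}\zeta_i(a)^ke_{ik}/k$. Thus $a-b$ is a series with coefficients in $V$.

For $a$ near $P_i$ and $b$ near $P_j$, put $\sigma_{ab}=\zeta_i(a)-\zeta_i(b)$ if $i=j$, and $\sigma_{ab}=\operatorname{sign}(j-i)$ otherwise. Choose symmetric branches $L_{ab}=\log(E(a,b)/\sigma_{ab})$ with $L_{aa}=0$. The formulas
$$\omega_{a-b}=\int_b^aB,\qquad \omega_{\ell_j}=\oint_{\mathsf b_j}B,$$
$$H(a-b,c-d)=L_{ac}-L_{ad}-L_{bc}+L_{bd},\qquad H(\ell_j,v)=\oint_{\mathsf b_j}\omega_v$$
define an isomorphism $\omega:V\to\Gamma_1$ and a symmetric form $H$ on $V$. We have $H(\ell_j,\ell_k)=2\pi i\tau_{jk}$, where $\tau$ is the period matrix. Extend $\omega$ multiplicatively to maps $\mathrm{Sym}^rV\to\Gamma_r$, written $Y\mapsto\omega_Y$.

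### Hurwitz spaces

Let $\mathcal H_{g,\mu}$ be the space of meromorphic functions $\lambda$ on genus $g$ curves with poles of orders $\mu_1,\dots,\mu_m$ and simple critical points $Q_1,\dots,Q_N$. Here $N=2g-2+m+\sum\mu_i$. The critical values $u_i$ are local coordinates.

After local choices of cycles and roots, each $\lambda$ defines a datum with $\zeta_i=\lambda^{-1/\mu_i}$. Near $Q_i$ write $\lambda=u_i+y^2/2$, and evaluate differentials at $Q_i$ in the coordinate $y$. Rauch's formulas, at fixed $\lambda$, are
$$\partial_{u_i}B=B(\cdot,Q_i)B(Q_i,\cdot),\quad \partial_{u_i}\omega_\alpha=\omega_\alpha(Q_i)B(\cdot,Q_i),\quad \partial_{u_i}H_{\alpha\beta}=\omega_\alpha(Q_i)\omega_\beta(Q_i).\tag{1}$$

Call $e\in V$ *primary* if it is one of $e_{ik}$ $(k\ge1)$, $e_{i0}-e_{j0}$ $(i\ne j)$ or $\ell_j$. For large $\mu$, the forms $\omega_e$ are those primary differentials of Dubrovin that are single-valued with poles independent of $\mu$. Each defines a Frobenius structure with metric $\sum\omega_e(Q_i)^2du_i^2$. Its potential satisfies $\partial_\alpha\partial_\beta F=H_{\alpha\beta}$ for fixed $\alpha,\beta$ and large $\mu$ [Du, Lecture 5].

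For $Y\in\mathrm{Sym}^rV$ with $r\ge2$, let $\Phi_Y$ be the all-genus $r$-point function, defined explicitly in §3. In particular,
$$\Phi_{\alpha\beta}=H_{\alpha\beta}+\sum_{h\ge1}\varepsilon^{2h}\partial_\alpha\partial_\beta F_h$$
is the two-point function of the Dubrovin–Zhang hierarchy.

### Stable relations

Fix a datum, with form $H_*$. A function $\lambda\in\mathcal H_{g,\mu}$ on $C$, with poles at the $P_i$, is *$K$-close* if all $\mu_i\ge K$ and $\lambda^{-1/\mu_i}=\zeta_i(1+O(\zeta_i^K))$. By Riemann–Roch and Bertini, such functions exist whenever all $\mu_i$ are large enough. For large $K$, any given finite set of the $\omega_\alpha$ and $H_{\alpha\beta}$ is the same for $\lambda$ as for the fixed datum.

Introduce variables $f_Y$, linear in $Y$, for the derivatives of an unknown function $f$. Thus $\partial_\alpha f_Y=f_{\alpha Y}$. We also write $f(\alpha,\beta)=f_{\alpha\beta}$. Let $\mathcal O$ be the ring of holomorphic germs at $H_*$ in finitely many $f_{\alpha\beta}$, and put
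$$\mathcal A_0=\mathcal O[f_Y:\deg Y\ge3],\qquad \mathcal A=\mathcal A_0[[\varepsilon^2]].$$
For a subspace $\mathcal C\subset\mathrm{Sym}\,V$, a superscript $\mathcal C$ denotes the subring involving only the $f_Y$ with $Y\in\mathcal C$.

An element of $\mathcal A$ is a *stable relation* if for each $h$ there is a $K$ such that the substitution $f_Y=\Phi_Y$ annihilates it modulo $\varepsilon^{2h+2}$ near every $K$-close $\lambda$.

### The hierarchy

For four points $a,b,c,d$, each near some $P_i$, put
$$s_1=\sigma_{ab}\sigma_{cd},\qquad s_2=-\sigma_{ac}\sigma_{bd},\qquad s_3=\sigma_{ad}\sigma_{bc},$$
$$v_1=\tfrac12(a+b-c-d),\qquad v_2=\tfrac12(a-b+c-d),\qquad v_3=\tfrac12(a-b-c+d).$$
For each $\kappa\in\{0,\frac12\}^g$, consider the equation
$$\sum_{j=1}^3s_j\sum_{n\in\mathbb Z^g+\kappa}\exp\Big(\sum_{r=2,4,\dots}\frac{2\varepsilon^{r-2}}{r!}\,\partial^{\,r}_{v_j+n}f\Big)=0.\tag{F}$$
Its Taylor coefficients in the four points belong to $\mathcal A$, because $\operatorname{Im}\tau>0$. For $g=0$ these are Fay identities of the multi-component KP hierarchy. For related dispersionless equations with $g>0$, see [KMZ].

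Let $\mathcal I\subset\mathcal A$ be the $\varepsilon$-adically closed differential ideal generated by these coefficients. Their values at $\varepsilon=0$ generate an ideal $\mathfrak i\subset\mathcal O$ and a differential ideal $\mathcal I_0\subset\mathcal A_0$.

A graded subspace $\mathcal C=\bigoplus_{r\ge2}\mathcal C_r$ of $\mathrm{Sym}\,V$ is a *space of Cauchy data* if every map $\omega:\mathcal C_r\to\Gamma_r$ is bijective and $\mathcal A_0=\mathcal A_0^{\mathcal C}+\mathcal I_0$. This condition involves only $\varepsilon=0$.

**Theorem A.** *For every datum, of any genus, the following hold.*

1. *The ideal $\mathfrak i$ consists exactly of the germs that vanish on the forms $H$ of all small deformations of the datum.*
2. *Spaces of Cauchy data exist.*
3. *Every space of Cauchy data satisfies $\mathcal A=\mathcal A^{\mathcal C}\oplus\mathcal I$.*
4. *The stable relations are exactly the elements of $\mathcal I$.*

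*Consequently, for each $Y$ there is a unique $R_Y\in\mathcal A^{\mathcal C}$ such that $f_Y-R_Y$ is a stable relation. The system $f_Y=R_Y$ is equivalent to* (F) *and imposes no relation on the Cauchy data.*

By part 1, the dispersionless system says that the Hessian of $f$ is the form $H$ of a varying datum. This is the tau-function form of the universal Whitham hierarchy [Kr], including the times attached to holomorphic differentials. Part 3 says that (F) is a flat deformation of it.

**Theorem B.** *Let $e$ be primary, and write $\partial_x=\partial_e$ and $w_\gamma=f_{e\gamma}$. Consider the cases*
$$\text{(i) } g=0,\ e=e_{i1};\qquad \text{(ii) } g=0,\ e=e_{i0}-e_{j0};\qquad \text{(iii) } g=1,\ e=\ell_1,$$
*with any number of poles. In each case, and for every datum,* (F) *is equivalent to a unique system*
$$\partial_\alpha\partial_\beta f=R_{\alpha\beta}=\sum_{h\ge0}\varepsilon^{2h}R^{(h)}_{\alpha\beta}(w,\partial_xw,\partial_x^2w,\dots).\tag{2}$$
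*It has the following properties.*

- *Each $R^{(h)}_{\alpha\beta}$ is a differential polynomial of degree $2h$ in finitely many $w_\gamma$.*
- *The flows $\partial_\alpha w_\gamma=\partial_xR_{\alpha\gamma}$ commute.*
- *Given $\alpha,\beta,h$, take $K$ large and $\lambda$ $K$-close. Near $\lambda$, the genus $h$ term of the Dubrovin–Zhang two-point function, written in the normal coordinates $w_\gamma=\Phi_{e\gamma}$, equals $R^{(h)}_{\alpha\beta}$. In particular it is independent of $\mu$.*

*In every other case, for a generic datum, stabilization in the form* (2) *fails already at $h=0$.*

## 3. The all-genus correlation functions

Fix $\mathcal H_{g,\mu}$. For a collection $\eta$ of germs $\sum_l\eta^i_ly^ldy$ at the points $Q_i$, put
$$(J\eta)^i_k=(2k-1)!!\,\eta^i_{2k}.$$
Let $B_{\rm reg}$ be the collection of germs of $B$ at $(Q_i,Q_j)$, with $dy\,dy'/(y-y')^2$ subtracted when $i=j$. Put $\Delta=(J\otimes J)B_{\rm reg}$.

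Let $Z(q)=\prod_iZ_{\rm KW}(q^i)$ be a product of Kontsevich–Witten tau functions in the shifted times $q_k=t_k-\delta_{k1}$. Define
$$A(u,q)=\exp\Big(\frac{\varepsilon^2}2\sum\Delta^{ij}_{kl}\,\partial_{q^i_k}\partial_{q^j_l}\Big)Z(q)=\mathbb E\,Z(q+\varepsilon J\xi).\tag{3}$$
Here $\xi$ is a formal centred Gaussian collection of germs with covariance $B_{\rm reg}$.

Write $G=\log A=\sum\varepsilon^{2h-2}G_h$. Each $G_h$ is a power series in the $q_0^i$ whose coefficients are finite sums over stable graphs, and $G_0=O(q_0^3)$. Apart from $-\frac1{24}\sum\log(-q_1^i)$ in $G_1$, these coefficients are polynomials in $1/q^i_1$ and the $q^i_k$ with $k\ge2$.

Put $\mathcal J_\alpha=J\omega_\alpha\cdot\partial_q$. On $X=\{(u,q):q_0^i=0,\ q_1^i\ne0\}$, define
$$\Phi_{\alpha_1\cdots\alpha_r}=\delta_{r2}H_{\alpha_1\alpha_2}+\varepsilon^2\mathcal J_{\alpha_1}\cdots\mathcal J_{\alpha_r}G.\tag{4}$$
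Let $(N_iq)^j_k=\delta_{ij}q^i_{k+1}$ and $(\Delta_i)^j_k=\Delta^{ij}_{0k}$. Set
$$\nabla_i=\partial_{u_i}+(N_iq+q_0^i\Delta_i)\cdot\partial_q,\qquad D_\alpha=\mathcal J_\alpha-\sum_i\frac{\omega_\alpha(Q_i)}{q_1^i}\nabla_i.$$
The fields $D_\alpha$ are tangent to $X$, and on $X$
$$D_\alpha u_i=-\frac{\omega_\alpha(Q_i)}{q_1^i},\qquad D_\alpha q^i_k=(J\omega_\alpha)^i_k+q^i_{k+1}D_\alpha u_i.\tag{5}$$

**Lemma 1.** *The $D_\alpha$ commute on $X$, and $D_\alpha\Phi_Y=\Phi_{\alpha Y}$.*

*Proof.* At fixed $\lambda$ we have $\partial_{u_i}y=-1/y$ near $Q_i$. Hence (1) gives
$$\partial_{u_i}J\omega_\alpha=N_iJ\omega_\alpha+\omega_\alpha(Q_i)\Delta_i,\qquad \partial_{u_i}\Delta=(N_i\otimes1+1\otimes N_i)\Delta+\Delta_i\otimes\Delta_i.\tag{6}$$
The first identity says $[\nabla_i,\mathcal J_\alpha]=0$. For $i\ne j$, the second gives
$$\nabla_j\nabla_iq=q_0^j(N_i\Delta_j+\Delta^{ij}_{00}\Delta_i)+q_0^i(N_j\Delta_i+\Delta^{ij}_{00}\Delta_j),$$
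so $[\nabla_i,\nabla_j]=0$. Thus $[D_\alpha,D_\beta]$ is a combination of the $\nabla_i$ that is tangent to $X$. It vanishes there, since $\nabla_iq_0^j=\delta_{ij}q_1^i$ on $X$.

The string equation reads $\big(N_iq\cdot\partial_q+(q^i_0)^2/2\varepsilon^2\big)Z=0$. Conjugation by the operator in (3) replaces $q$ by $q+\varepsilon^2\Delta\partial_q$. By (6), the resulting second-order terms, applied to $A$, equal $\partial_{u_i}A$. Therefore
$$\nabla_iG=-\frac{(q_0^i)^2}{2\varepsilon^2}-\frac12\Delta^{ii}_{00}.$$
Together with (1), this shows that $\nabla_i$ annihilates the right side of (4) for $r\ge2$. So $D_\alpha$ acts on it as $\mathcal J_\alpha$. ∎

These are the standard objects. The $R$-matrix of a Hurwitz–Frobenius manifold is the Laplace transform of $B$ [Sh, DNOPS], so (3) is Givental's formula [Gi1]. Where $\omega_e(Q_i)\ne0$, formulas (5) identify $X$ with the part of the jet space where all $\partial_xu_i\neq0$, with $D_e=\partial_x$. The flows $D_\alpha u_i=(\omega_\alpha/\omega_e)(Q_i)\,\partial_xu_i$ belong to the principal hierarchy. The $G_h|_X$ with $h\ge1$ are the Dubrovin–Zhang free energies $F_h$, after adding $\frac12\int\sum\Delta^{ii}_{00}du_i$ to $G_1$ [DZ, BPS]. The proofs below use only (3)–(5).

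## 4. The Fay equations hold

**Proposition 2.** *On every $\mathcal H_{g,\mu}$, the substitution $f_Y=\Phi_Y$ satisfies* (F).

The proof uses the idea that Gaussian convolution preserves KP integrability [ABDKS2], and a residue argument in the style of [Gi2].

*Proof.* Take distinct points $a,b,c,d$ near the poles. For $z\in C$ put $\mathfrak d_z=z-\frac12(a+b+c-d)$. Define
$$\Psi(\eta)=\frac{A(q+\varepsilon J\eta)\,A(q-\varepsilon J\eta)}{A(q)^2}\bigg|_X,$$
$$\varpi_n(z)=\frac{E(z,d)}{E(z,a)E(z,b)E(z,c)}\exp\Big(H(n,n)+2\int_{\mathfrak d_z}\omega_n\Big).$$
Here $\int_{\mathfrak d}$ denotes integration along a chain in the cut surface with boundary $\mathfrak d$, and $\omega_{\mathfrak d}=\int_{\mathfrak d}B$. Consider the one-form
$$\varpi(z)=\sum_{n\in\mathbb Z^g+\kappa}\varpi_n(z)\,\Psi(\omega_{\mathfrak d_z}+\omega_n).$$
Each $\varepsilon$-coefficient of $\Psi$ is a polynomial in finitely many components of $J\eta$. So the sum converges coefficientwise, with poles only at $a,b,c$ and the $Q_i$.

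The form is invariant along $\mathsf a_j$, since $2n\in\mathbb Z^g$. Along $\mathsf b_j$, the differential $\omega_{\mathfrak d_z}$ gains $\omega_{\ell_j}$. The quotient of prime forms gains the factor $\exp\big(H(\ell_j,\ell_j)+2\int_{\mathfrak d_z}\omega_{\ell_j}\big)$. The $n$-th term therefore becomes the $(n+\ell_j)$-th, and $\varpi$ is single-valued.

We claim that each term has zero residue at $Q_i$. Let $z$ also denote the $y$-coordinate of the point $z$. The germs of $\omega_{\mathfrak d_z}+\omega_n$ have the form
$$\eta+\frac{dy}{y-z}+\int_0^zB_{\rm reg},$$
where $\eta$ is regular and independent of $z$, and the middle term occurs only at $Q_i$. Also
$$\omega_{\mathfrak d_z}+\omega_n=d_y\log E(y,z)+\tfrac12d\log\varpi_n(y),$$
and $d_y\log\big(E(y,z)/(y-z)\big)$ vanishes at $y=z$. Comparing the two expressions at $y=z$ and integrating gives
$$\varpi_n(z)=\mathrm{const}\cdot\exp\Big(2\int_0^z\eta+\int_0^z\!\!\int_0^zB_{\rm reg}\Big)dz.$$

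For a polynomial $T$, Wick's formula gives
$$\mathbb E\,T\Big(\xi\pm\int_0^zB_{\rm reg}\Big)=e^{-\frac12\int_0^z\int_0^zB_{\rm reg}}\;\mathbb E\Big[e^{\pm\int_0^z\xi}\,T(\xi)\Big].$$
Apply it to both factors of $\Psi$, with independent copies $\xi,\xi'$. Put $\eta_+=\xi+\eta$ and $\eta_-=\xi'-\eta$. Up to a factor independent of $z$, the $n$-th term becomes
$$\mathbb E\Big[e^{\int_0^z(\eta_+-\eta_-)}\,Z\Big(q+\varepsilon J\big(\eta_++\tfrac{dy}{y-z}\big)\Big)\,Z\Big(q+\varepsilon J\big(\eta_--\tfrac{dy}{y-z}\big)\Big)\Big]dz.$$

By the Witten–Kontsevich theorem [Ko], $Z_{\rm KW}\big(q^i+\varepsilon J\,d\sum T_ky^k\big)$ is a KP tau function of the $T_k$. Adding $dy/(y-z)$ is the Miwa shift $T_k\mapsto T_k-z^{-k}/k$. The KP bilinear identity therefore says that the residue vanishes inside the expectation. This proves the claim.

Hence the residues of $\varpi$ at $a,b,c$ sum to zero. Multiply them by $E(a,b)E(a,c)E(b,c)$. Their prefactors become
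$$E(a,d)E(b,c),\qquad -E(a,c)E(b,d),\qquad E(a,b)E(c,d).$$
Up to one common nonzero factor, these are $s_je^{H(v_j,v_j)}$ for $j=3,2,1$. At the three points, $\mathfrak d_z$ equals $v_3,-v_2,-v_1$. By (4),
$$e^{H(v,v)}\Psi(\omega_v)=\exp\sum_{r=2,4,\dots}\frac{2\varepsilon^{r-2}}{r!}\Phi_{v^r}.$$
This is even in $v$, so we obtain (F). ∎

By Lemma 1 and Proposition 2, **every element of $\mathcal I$ is a stable relation**. At $\varepsilon=0$ the argument does not use $\lambda$. It then gives Fay's trisecant identity, so the form $H$ of any datum satisfies the dispersionless equations.

## 5. Independence and linearization

We use the following *zero count*. A nonzero $r$-differential with poles of bounded order has boundedly many zeros. For large $K$, it therefore cannot vanish at all the $Q_i$.

**Lemma 3.** *Let $Y_1,\dots,Y_s$ be homogeneous of degrees at least $2$, with linearly independent images $\omega_{Y_j}$. For large $K$, the functions $\Phi^0_{Y_j}=\Phi_{Y_j}|_{\varepsilon=0}$ have independent differentials at every point of $X$ over a $K$-close $\lambda$.*

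*Proof.* Let $r=\deg Y$. For $r=2$, the function $\Phi^0_Y$ depends only on $u$, and $\partial_{u_i}\Phi^0_Y=\omega_Y(Q_i)$. For $r=3$, Lemma 1 and (5) give $\Phi^0_Y=-\sum_i\omega_Y(Q_i)/q_1^i$. For $r\ge4$, induction gives
$$\Phi^0_Y=\pm\sum_i\omega_Y(Q_i)\frac{q^i_{r-2}}{(q_1^i)^{r-1}}+(\text{a function of }u,q_1,\dots,q_{r-3}).$$
The Jacobian with respect to $(u,q_1,q_2,\dots)$ is thus block triangular. Up to nonzero column factors, its diagonal blocks are the matrices $(\omega_{Y_j}(Q_i))$. They have full row rank by the zero count. ∎

The differential at $H_*$ of a germ in $\mathcal O$ is an element of $\mathrm{Sym}^2V$. The next lemma is an infinitesimal analogue of the Gunning–Welters trisecant characterization of Jacobians.

**Lemma 4.** *The differentials of the elements of $\mathfrak i$ form exactly the kernel of $\omega:\mathrm{Sym}^2V\to\Gamma_2$.*

*Proof.* If $T\in\mathfrak i$, then $T(H)=0$ near every $K$-close $\lambda$ for large $K$. By (1), $\omega_{dT}$ vanishes at all the $Q_i$, so it is zero.

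Conversely, let $\dot f$ be a symmetric form on $V$ that annihilates all these differentials. We must show that $\dot f$ factors through $\Gamma_2$.

Put $\theta(z)=\sum_{n\in\mathbb Z^g}e^{n\cdot z+H_*(n,n)/2}$ and fix $z\in\mathbb C^g$ with $\theta(z)\ne0$. For a polynomial $T$ on $V\times V$, define
$$\langle T\rangle=\sum_{j=1}^3s_j\sum_{n',n''\in\mathbb Z^g}T(v',v'')\,e^{(n'+n'')\cdot z+\frac12f(v',v')+\frac12f(v'',v'')},$$
where $v'=v_1+v_j+n'$ and $v''=v_1-v_j+n''$.

Fix $n'+n''$. Then $v'+v''$ is independent of $j$, and $(v'-v'')/2$ runs over $v_j+\mathbb Z^g+\kappa$ for a single $\kappa$. Suppose $T$ depends only on $v'+v''$. The parallelogram law then shows that $\langle T\rangle$ is a combination of the left sides of (F) at $\varepsilon=0$. So its Taylor coefficients lie in $\mathfrak i$.

From now on evaluate at $f=H_*$. All these averages vanish. Differentiating $\langle1\rangle$ along $\dot f$ also gives $\langle\dot f(v',v')+\dot f(v'',v'')\rangle=0$. By polarization,
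$$\langle\dot f(v'-\nu,v''-\nu)\rangle=0\qquad\text{for every }\nu\in V.$$
Take $\nu=\nabla\log\theta(z)$. In the term $j=1$ we have $v''=n''$, and the sum over $n''$ vanishes. The other two terms give
$$\dot f(M_{ac},M_{bd})=\dot f(M_{ad},M_{bc}),\tag{7}$$
where
$$M_{ac}=\frac1{\sigma_{ac}\theta(z)}\sum_{n\in\mathbb Z^g}(a-c+n-\nu)\,e^{n\cdot z+\frac12H_*(a-c+n,\,a-c+n)}.$$

Let $S(a,c)=\theta\big(z+\int_c^a\omega_\ell\big)/\big(\theta(z)E(a,c)\big)$ be the Szegő kernel, where $\omega_\ell=(\omega_{\ell_j})_j$. The confluent Fay identity [Fa, Prop. 2.10] states that
$$-\frac{S(a,\cdot)S(\cdot,c)}{S(a,c)}=\omega_{a-c}+\Big(\nabla\log\theta\big(z+{\textstyle\int_c^a}\omega_\ell\big)-\nabla\log\theta(z)\Big)\cdot\omega_\ell .$$
Equivalently, $\omega_{M_{ac}}=-S(a,\cdot)S(\cdot,c)$.

The kernel $S(\cdot,c)$ is a meromorphic section of a line bundle $\mathcal L$ of degree $g-1$ with $H^0(\mathcal L)=0$. Its Taylor coefficients in $c$ realize all polar parts at the $P_i$. They therefore span the algebraic sections of $\mathcal L$ over $C'$. Likewise, the coefficients of $S(a,\cdot)$ span those of $K_C\otimes\mathcal L^{-1}$.

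Identify $V$ with $\Gamma_1$. Then (7) says that
$$\dot f(\psi_1^*\psi_1,\psi_2^*\psi_2)=\dot f(\psi_1^*\psi_2,\psi_2^*\psi_1)$$
for all sections $\psi_i$ and $\psi_i^*$ of these two bundles over $C'$. For a regular function $\rho$ on $C'$, apply this twice:
$$\dot f(\psi_1^*\rho\psi_1,\psi_2^*\psi_2)=\dot f(\psi_1^*\psi_2,\rho\psi_2^*\psi_1)=\dot f(\psi_1^*\psi_1,\rho\psi_2^*\psi_2).$$
Since $C'$ is affine, the products $\psi^*\psi$ span $\Gamma_1$. Hence $\dot f$ factors through $\Gamma_1\otimes_{\Gamma_0}\Gamma_1=\Gamma_2$. ∎

## 6. Proof of Theorem A

There are infinitely many variables, so Lemma 4 alone does not allow us to use the implicit function theorem. We first reduce to finitely many equations. We use repeatedly that a holomorphic function takes arguments congruent modulo $\mathfrak i$ to congruent values (Hadamard's lemma).

**Lemma 5.** *There is a subspace $W\subset\mathrm{Sym}^2V$ with $\mathcal O=\mathcal O^W+\mathfrak i$ and $\dim(W\cap\ker\omega)<\infty$.*

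*Proof.* Write $P=P_1$ and put
$$U_c=(f(\ell_j,c-P))_j,\qquad U_1=(f(\ell_j,e_{11}))_j,\qquad \chi_c=f(c-P,c-P).$$
Put $p_c=f(e_{11},c-P)$, with $-1/\zeta_1(c)$ added when $c$ is near $P_1$. Let $\vartheta(U)$ be the even vector-valued function with components
$$\vartheta_\kappa(U)=\sum_{n\in\mathbb Z^g+\kappa}e^{f(n,n)+2n\cdot U}.$$

In (F) at $\varepsilon=0$, set $b=P$, take $a$ near $P_1$, and extract the coefficient of $\zeta_1(a)$. Modulo $\mathfrak i$, this gives
$$\frac{\sigma_{cd}}{\sigma_{Pc}\sigma_{Pd}}\,e^{f(c-P,d-P)}\,\vartheta\Big(\frac{U_c+U_d}2\Big)\equiv\big((p_c-p_d)\vartheta+\partial_{U_1}\vartheta\big)\Big(\frac{U_c-U_d}2\Big).\tag{8}$$
Divide by $\sigma_{cd}$ and let $d\to c$. With primes denoting $\zeta$-derivatives,
$$\sigma_{Pc}^{-2}\,e^{\chi_c}\,\vartheta(U_c)\equiv p_c'\,\vartheta(0)+\tfrac12\partial_{U_1}\partial_{U_c'}\vartheta(0).\tag{9}$$

At $H_*$, the $g+1$ vectors $\vartheta(0)$ and $\partial_{U_1}\partial_j\vartheta(0)$ are independent. This is clear for $g=0$. For $g\ge1$, use the addition formula
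$$\theta(z+U)\theta(z-U)=\sum_\kappa\vartheta_\kappa(z)\vartheta_\kappa(U).$$
A relation $s\,\vartheta(0)+\partial_{U_1}\partial_v\vartheta(0)=0$ implies $\partial_{U_1}\theta\cdot\partial_v\theta=0$ on the theta divisor. That divisor is reduced and irreducible, and its Gauss map is dominant. Also $U_1\neq0$, since the holomorphic differentials have no common zero. Hence $v=0$, and then $s=0$.

We can therefore choose linear maps $\Lambda_0,\Lambda$, holomorphic in $U_1$ and the $f(\ell_j,\ell_k)$, that send $s\,\vartheta(0)+\frac12\partial_{U_1}\partial_v\vartheta(0)$ to $s$ and $v$ respectively. Then (9) gives
$$U_c'\equiv\sigma_{Pc}^{-2}e^{\chi_c}\Lambda\vartheta(U_c),\qquad p_c'\equiv\sigma_{Pc}^{-2}e^{\chi_c}\Lambda_0\vartheta(U_c).\tag{10}$$

Near $P_i$ with $i\ne1$, these are regular differential equations. They express every coefficient of $U_c$ and $p_c$ through the constant terms, the coefficients of $\chi_c$, and the parameters of $\Lambda_0,\Lambda$.

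Near $P_1$, write $U_c=\sum_{k\ge1}U_k\zeta^k$. Here $\sigma_{Pc}^2=\zeta^2$ and $\chi_c=O(\zeta^2)$. For $k\ge2$, the coefficient of $\zeta^{k-1}$ in the first equation of (10) reads
$$kU_k\equiv2U_k+(\text{terms in }U_1,\dots,U_{k-1}\text{ and the coefficients of }\chi_c).$$
This determines $U_k$ for $k\ge3$. The second equation then determines $p_c$.

Finally, the addition formula shows that $\vartheta$ is nowhere zero. A suitable component of (8) therefore determines every coefficient of $f(c-P,d-P)$.

We have expressed all second derivatives through the coefficients of the series $\chi_c$ and finitely many further variables. Let $W$ be the corresponding subspace. For $c$ near $P_i$ and $k\ge2$, the $k$-th coefficient of $\omega_{c-P}^2$ has a pole of order exactly $k+2$ at $P_i$, and poles of order at most $2$ elsewhere. These differentials are independent. So $W\cap\ker\omega$ is finite-dimensional. ∎

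**Proof of part 1.** Substituting the expressions from Lemma 5 gives a retraction $\pi:\mathcal O\to\mathcal O^W$ with $\pi(T)\equiv T$ modulo $\mathfrak i$. Write $W=W'\oplus(W\cap\ker\omega)$, and let $Y_1,\dots,Y_s$ be a basis of the second summand.

By Lemma 4 there are $T_j\in\mathfrak i$ with $dT_j=Y_j$. The germs $\pi(T_j)$ lie in $\mathfrak i\cap\mathcal O^W$ and still have differentials $Y_j$. The finite-dimensional implicit function theorem now eliminates the $f_{Y_j}$. Thus
$$\mathcal O=\mathcal O^{W'}+\mathfrak i,\qquad\omega|_{W'}\text{ is injective}.\tag{11}$$

By Lemma 3, a nonzero germ in $\mathcal O^{W'}$ does not vanish identically near a $K$-close $\lambda$ when $K$ is large. Hence, for $T\in\mathcal O$,
$$T\in\mathfrak i\iff T(H)=0\text{ near every $K$-close $\lambda$, for large $K$}.\tag{12}$$

Since $T(H)$ depends only on finite jets of the $\zeta_i$, a germ that vanishes on all deformations of the datum satisfies the right side of (12). The converse is Fay's identity.

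**Proof of part 2.** Let $V_k\subset V$ be spanned by all the basis vectors except the $e_{il}$ with $l>k$. Then $\omega(V_k)=H^0(\mathcal L_k)$, where $\mathcal L_k=K_C\big((k+1)\sum P_i\big)$.

For $k\ge3$ we have $\deg\mathcal L_k\ge2g+2$. By the theorems of Mumford and Saint-Donat [Mu, SD], the map $\mathrm{Sym}\,V_k\to\bigoplus_rH^0(\mathcal L_k^r)$ is then surjective, and its kernel is generated by quadrics. By extending bases successively in $k$, choose $\mathcal C_r$ so that
$$\mathcal C_r\cap\mathrm{Sym}^rV_k\longrightarrow H^0(\mathcal L_k^r)$$
is bijective for every $k\ge3$. Then $\mathcal C_r\to\Gamma_r$ is bijective.

Fix $k$. By (11), the variables $f_Y$ with $Y\in\mathrm{Sym}^2V_k$ are congruent to functions $T_Y$ of finitely many $W'$-coordinates. For large $K$, Lemma 3 shows that the Hurwitz space near a $K$-close $\lambda$ maps submersively to these coordinates. The pullback of $T_Y$ is $H_Y$.

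By (1) and the zero count, the map $(H_Y)_Y$ has rank $h^0(\mathcal L_k^2)$ at every point, and this number does not depend on the curve. So $(T_Y)_Y$ has the same constant rank. The $T_Y$ with $Y\in\mathcal C_2$ already attain it. By the constant rank theorem, every such $f_Y$ is congruent to a germ in the variables $\mathcal C_2\cap\mathrm{Sym}^2V_k$.

These congruences are elements of $\mathfrak i$ that involve only $\mathrm{Sym}^2V_k$. By Lemma 4 and a dimension count, their differentials span $\ker\omega\cap\mathrm{Sym}^2V_k$.

For $r\ge3$, differentiate them $r-2$ times along $V_k$. We obtain elements of $\mathcal I_0$ that are affine in the derivatives of order $r$ along $V_k$, with leading coefficients in $\mathcal O$. Since quadrics generate the kernel, their linear parts at $H_*$ span $\ker\omega\cap\mathrm{Sym}^rV_k$. Inverting a finite matrix over the local ring $\mathcal O$ expresses all these derivatives through $\mathcal C_r$ and derivatives of lower order. Induction on $r$ gives $\mathcal A_0=\mathcal A_0^{\mathcal C}+\mathcal I_0$.

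**Proof of parts 3 and 4.** Let $\mathcal C$ be any space of Cauchy data. Every element of $\mathcal I_0$ lifts to $\mathcal I$, so
$$\mathcal A=\mathcal A^{\mathcal C}+\mathcal I+\varepsilon^2\mathcal A.$$
Iterating, and using that $\mathcal I$ is closed, gives $\mathcal A=\mathcal A^{\mathcal C}+\mathcal I$.

Suppose a nonzero element of $\mathcal A^{\mathcal C}$ were a stable relation. Its lowest $\varepsilon$-coefficient would be a nontrivial relation among finitely many $\Phi_Y^0$, with $Y$ in a homogeneous basis of $\mathcal C$. This contradicts Lemma 3.

All elements of $\mathcal I$ are stable relations. Hence the sum is direct, and every stable relation lies in $\mathcal I$. The series $R_Y$ is the projection of $f_Y$ to $\mathcal A^{\mathcal C}$. ∎

## 7. Proof of Theorem B

The differential $\omega_e$ has no zeros exactly when its polar divisor has degree $2-2g$. These are the cases (i)–(iii).

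**The three cases.** Put $\mathcal C_r=e^{r-1}V$. Since $\omega_e$ has no zeros, $\omega:\mathcal C_r\to\Gamma_r$ is bijective.

Let $p=\int\omega_e$. In the three cases let $s(p)$ be, respectively,
$$p,\qquad\sinh(p/2),\qquad\theta_1(p/2\pi i\,|\,\tau),$$
where $\theta_1$ is the odd theta function of the lattice $\mathbb Z+\tau\mathbb Z$. Put $s_{ab}=s(p(a)-p(b))$. The prime form is $E(a,b)=s_{ab}/\big(s'(0)\sqrt{dp(a)\,dp(b)}\big)$. Therefore
$$H(a-b,c-d)=\log\frac{s_{ac}\,s_{bd}\,\sigma_{ad}\,\sigma_{bc}}{s_{ad}\,s_{bc}\,\sigma_{ac}\,\sigma_{bd}}.\tag{13}$$

The difference $p(a)-p(b)$ equals $H(e,a-b)$ plus terms that do not depend on the datum. These terms come from:

- $-1/\zeta_i$ near $P_i$ in case (i);
- $\log\zeta_i$ near $P_i$, $-\log\zeta_j$ near $P_j$, and constants in $\pi i\mathbb Z$ in case (ii).

In case (iii) there are no such terms, and $2\pi i\tau=H(e,e)$.

Each $s_{ac}/\sigma_{ac}$ is an invertible power series, up to factors depending on $a$ alone or $c$ alone. Those factors cancel in (13). So (13) expresses every $H_{\alpha\beta}$ as a holomorphic function $R^{(0)}_{\alpha\beta}$ of finitely many $H_{e\gamma}$, and this function is the same for all nearby data. By Theorem A(1), $f_{\alpha\beta}-R^{(0)}_{\alpha\beta}(w)\in\mathfrak i$.

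The ring $\mathcal A_0^{\mathcal C}+\mathcal I_0$ therefore contains $\mathcal O$. It is closed under every $\partial_\alpha$, because
$$\partial_\alpha\partial_x^kw_\gamma=\partial_x^{k+1}f_{\alpha\gamma}\equiv\partial_x^{k+1}R^{(0)}_{\alpha\gamma}.$$
So it equals $\mathcal A_0$, and $\mathcal C$ is a space of Cauchy data.

Theorem A now gives (2), its uniqueness, and the statement about two-point functions. The derivations $\partial_\alpha$ commute on $\mathcal A/\mathcal I\cong\mathcal A^{\mathcal C}$, where they are the stated flows. The scaling $f_Y\mapsto t^{\deg Y-2}f_Y$, $\varepsilon\mapsto\varepsilon/t$ preserves both $\mathcal I$ and $\mathcal A^{\mathcal C}$. By uniqueness, $R^{(h)}_{\alpha\beta}$ has degree $2h$.

**The remaining cases.** Now $\omega_e$ has a zero. It does not depend on the marked points that are not its poles. So for a generic datum it has a zero $z_0\in C'$. Choose $\alpha$ with $\omega_\alpha(z_0)\ne0$.

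Suppose that $H_{\alpha\alpha}=R(H_{e\gamma})$ for a fixed germ $R$, near all $K$-close covers with $K$ large. By (12) and Lemma 4,
$$\omega_\alpha^2=\omega_e\sum_\gamma\frac{\partial R}{\partial w_\gamma}(H_*)\,\omega_\gamma .$$
This is false at $z_0$. ∎

**Example: the elliptic hierarchy.** Take $g=m=1$ and $e=\ell_1$. Write $\partial_k=\partial_{e_{1k}}$, and let $\mathsf D$ denote Hirota derivatives. The lowest coefficients of (F) are
$$\sum_{n\in\mathbb Z+\kappa}e^{n\varepsilon\mathsf D_x}\big(\varepsilon^2\mathsf D_1^4+3\mathsf D_2^2-4\mathsf D_1\mathsf D_3\big)\,e^{f/\varepsilon^2}\cdot e^{f/\varepsilon^2}=0,\qquad\kappa=0,\tfrac12 .$$
By (13), the first equation of (2) is
$$f_{11}=\frac{f_{x3}}{3f_{x1}}-\frac{f_{x2}^2}{4f_{x1}^2}-\frac{f_{x1}^2}{12}\,E_2\big(e^{f_{xx}}\big)+O(\varepsilon^2),$$
where $E_2(q)=1-24q-\cdots$ is the Eisenstein series.
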